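\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\slim}{s-lim}

\title[Scattering for $\delta$-interactions on cones]{Asymptotic completeness and absolute continuity for attractive $\delta$-interactions on cones}
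\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the continuous spectrum of Schr\"odinger operators with an attractive
$\delta$-interaction of strength $\alpha>0$ on a cone in $\dR^n$, $n\ge2$. For every
Ahlfors regular cone, in particular for every Lipschitz or polyhedral one, each state
splits into an asymptotically free wave and a wave that stays near the cone. For
piecewise $C^1$ cones the spectrum above $-\alpha^2/4$ is purely absolutely
continuous. For smooth cones we identify all channels, and we construct a Lipschitz
cone with an interval of purely singular essential spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuous spectrum and the long time dynamics of the operator
$-\Delta_{\alpha,\Sigma}$ in $L^2(\dR^n)$, $n\ge2$, given by the closed semibounded form
\[
\fra_{\alpha,\Sigma}[u]=\|\nabla u\|^2-\alpha\int_\Sigma|u|^2\,\rmd\sigma,
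\qquad \dom\fra_{\alpha,\Sigma}=H^1(\dR^n).
\]
Here $\alpha>0$, $\sigma$ is the $(n-1)$-dimensional Hausdorff measure, and $\Sigma$ is a
closed cone. We assume that $\Sigma$ is \emph{Ahlfors regular}, that is,
$\sigma(\Sigma\cap B(x,\ell))$ is comparable to $\ell^{n-1}$ for $x\in\Sigma$ and $\ell>0$.
Circular, polyhedral and Lipschitz cones have this property. Our results can be
summarized as follows.

\begin{thm*}
The following statements hold for every $\alpha>0$.
\begin{itemize}
\item[(i)] The wave operators for the pair $\{-\Delta_{\alpha,\Sigma},-\Delta\}$ exist. The
orthogonal complement of each range consists exactly of the states that stay, in time
average, at a bounded distance from $\Sigma$ in the corresponding time direction.
\item[(ii)] The spectrum in $(-c\alpha^2,+\infty)$ is purely absolutely continuous for some
$c=c(\Sigma)>0$. If $\Sigma$ is piecewise $C^1$, one can take $c=1/4$.
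\item[(iii)] If $\Sigma$ has a smooth cross-section, then every state is the orthogonal sum
of a bound part, a free wave, and a guided wave governed by $-\Delta_\Sigma-\alpha^2/4$.
\item[(iv)] There are Lipschitz cones in $\dR^3$, with arbitrarily small Lipschitz constant,
whose essential spectrum contains an interval of purely singular spectrum.
\end{itemize}
\end{thm*}

The precise statements are Theorems~\ref{thm:ac}, \ref{thm:spec}, \ref{thm:smooth}
and~\ref{thm:example}. For circular cones in $\dR^3$, Behrndt, Exner and Lotoreichik
\cite{BEL14} found the essential spectrum $[-\alpha^2/4,+\infty)$ and infinitely many
eigenvalues below it, so the constant $1/4$ in (ii) is optimal. Subsequent work on cones
\cite{LO16,OP18,OPP18} treats the discrete spectrum; see \cite{HLW26} for the existence
of bound states in Dirichlet layers. The closest scattering results known to us concern
local deformations of a flat support: a line \cite{EK05} and, for repulsive coupling,
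a plane \cite{CFP19}. A cone is not a local perturbation of a solvable model, and by (iv)
a rough cone need not have any free motion along it at low energies. We do not decide
whether the point $-\alpha^2/4$ itself can be an eigenvalue.

The difficulty in (i) is to exclude waves that leave $\Sigma$ at a sublinear rate. A
pseudo-conformal transformation turns the problem into one with a coupling proportional
to the inverse of time. A Laplace transformation then gives a contractive ordinary
differential equation in $L^2(\Sigma)$ whose coefficient is the single layer operator.
The second step is an operator version of the method used for solvable multistate
Landau--Zener models \cite{DO68,O03,S14}. The notion of a surface state goes back to
\cite{DS78}. For (ii) we adapt the inductive Mourre estimate and the exponential bounds
of Froese and Herbst \cite{FH82a,FH82b}. Their argument excludes positive eigenvalues.
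Negative ones are excluded here by an additional step: an eigenfunction with eigenvalue
$-\kappa^2$ cannot decay at the free rate $\kappa$. In (iii) we use a convex multiplier of
the type introduced by Yafaev \cite{Y93}, and (iv) relies on decoupling by barriers as in
\cite{SS89,SS94}.

\section{Estimates near the cone}

This section fixes the setting and contains the two estimates through which Ahlfors
regularity enters. It is convenient to allow variable coupling. A non-zero Radon measure
$\mu\ge0$ on $\dR^n$ with support $\Sigma$ is called \emph{conical} if
$\mu(tE)=t^{n-1}\mu(E)$ for all $t>0$ and all Borel sets $E$, and
\[
C^{-1}\ell^{n-1}\le\mu(B(x,\ell))\le C\ell^{n-1},\qquad x\in\Sigma,\quad \ell>0.
\]
Then $\Sigma$ is a Lebesgue null set. We write $r=|x|$, $d(x)=\dist(x,\Sigma)$,
$N_\ell=\{d<\ell\}$ and $B_R=B(0,R)$. The norms of $H^{\pm1}(\dR^n)$ are denoted by
$\|\cdot\|_{\pm1}$.

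The trace $\gamma\colon H^1(\dR^n)\to L^2(\mu)$ is bounded \cite{BEKS94}, and scaling gives
\begin{equation}\label{trace}
\|\gamma u\|^2\le C\big(\ell\|\nabla u\|^2+\ell^{-1}\|u\|^2\big),\qquad \ell>0.
\end{equation}
Hence the form $\fra[u]=\|\nabla u\|^2-\|\gamma u\|^2$ on $H^1(\dR^n)$ defines a
self-adjoint operator $H=H_\mu$. We also regard it as the map $-\Delta-\gamma^*\gamma$ from
$H^1$ to $H^{-1}$. For $\mu=\alpha\sigma|_\Sigma$ we have $H_\mu=-\Delta_{\alpha,\Sigma}$. For
bounded real Lipschitz functions $w$ and for $E\in\dR$ one has
\begin{equation}\label{ims}
\fra[wu]=\RE\fra(u,w^2u)+\|u\nabla w\|^2,\qquad
\|u\|_1\le C_E\big(\|u\|+\|(H-E)u\|_{-1}\big).
\end{equation}
The lower bound on $\mu$ yields the Poincar\'e inequality
\begin{equation}\label{poinc}
\int_{N_\ell}|u|^2\le C\Big(\ell\|\gamma u\|^2+\ell^2\int_{N_{2\ell}}|\nabla u|^2\Big),
\qquad\ell>0.
\end{equation}
Indeed, let $x\in\Sigma$ and let $m$ be the mean of $u$ over $B(x,2\ell)$. Applying
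\eqref{trace} to a cut-off of $u-m$ we get
\[
\ell^{n-1}|m|^2\le C\int_{B(x,\ell)}|\gamma u|^2\rmd\mu+C\ell\int_{B(x,2\ell)}|\nabla u|^2.
\]
Now use the usual Poincar\'e inequality on $B(x,2\ell)$ and sum over a maximal
$\ell$-separated subset of $\Sigma$.

The first lemma concerns the resolvent $R_b(\tau)=(-\Delta+b\gamma^*\gamma-\tau)^{-1}$ of a
\emph{repulsive} interaction. Its point is that the exponent $\eta$ is positive.

\begin{lem}\label{lem:rep}
There are $\eta\in(0,1/4)$ and $C>0$ such that for $b\ge\Lambda>0$ and
$\RE\tau\le-\Lambda^2/4$
\[
\|R_b(\tau)\gamma^*\|_{L^2(\mu)\to L^2(\dR^n)}\le C\Lambda^{-3/2}(\Lambda/b)^{1/2+\eta}.
\]
\end{lem}

\begin{proof}
By the spectral theorem we may take $\tau=-\Lambda^2$, and by scaling $\Lambda=1$. Let
$g\in L^2(\dR^n)$, $\|g\|=1$, and $v=R_b(-1)g$. By duality it suffices to prove
$b\|\gamma v\|^2\le Cb^{-2\eta}$. Put
\[
\mathcal E(\ell)=b\|\gamma v\|^2+\int_{N_\ell}|\nabla v|^2.
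\]
Then $\mathcal E(\ell)\le1$ and $\|v\|\le1$. We test $(-\Delta+b\gamma^*\gamma)v=g-v$ with
$\chi v$, where $\chi=\min\{1,(2-d/\ell)_+\}$. For $\ell\ge1/b$ inequality \eqref{poinc}
gives $\int_{N_{2\ell}}|v|^2\le C\ell^2\mathcal E(4\ell)$, and therefore
\[
\begin{split}
\mathcal E(\ell)&\le C\Big(\big(\mathcal E(4\ell)-\mathcal E(\ell)\big)^{1/2}+\ell\Big)
\mathcal E(4\ell)^{1/2}\\
&\le\tfrac12\mathcal E(4\ell)+C_1\big(\mathcal E(4\ell)-\mathcal E(\ell)\big)+C_1\ell^2.
\end{split}
\]
As in Widman's hole filling argument, $\mathcal E(\ell)\le\theta\mathcal E(4\ell)+\ell^2$ with
$\theta=(C_1+\frac12)/(C_1+1)\in(\frac12,1)$. Iteration gives
$\mathcal E(4^{-k})\le C\theta^k$ whenever $4^k\le b$. This is the claim with
$4^{-2\eta}=\theta$.
\end{proof}

The second lemma concerns energies near zero. For $n\ge2$ set
$\mathsf B=\partial_r+\frac{n-1}{2r}$. Since $\int|v|^2/r\le C\|v\|\|\nabla v\|$, this
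operator maps $H^1$ to $H^{-1}$. Integration by parts gives, for real Lipschitz $g$,
\begin{equation}\label{skew}
\RE\int g\,\overline v\,\mathsf Bv=-\frac12\int(\partial_rg)|v|^2
\end{equation}
whenever $v$ decays sufficiently fast.

\begin{lem}\label{lem:thr}
Let $n\ge2$. There is $\lambda_0=\lambda_0(\mu)>0$ with the following property. For each
$\kappa>0$ there are $C,R>0$ such that
\[
\|\gamma v\|^2\le\tfrac32\|\nabla v\|^2+C\|(H+\lambda+2a\mathsf B)v\|_{-1}^2
+Ca\|v\|^2_{L^2(B_R)}
\]
for all $v\in H^1(\dR^n)$, $\lambda\in[0,\lambda_0]$ and $a\in[0,\kappa]$.
\end{lem}

\begin{proof}
Put $f=(H+\lambda+2a\mathsf B)v$, $D=\|\nabla v\|^2+\|\gamma v\|^2$ and
\[
\chi=\frac1m\sum_{j=1}^m\min\{1,(2-2^{-j}d)_+\}.
\]
Pairing $f$ with $\chi v$ and using \eqref{skew} we find
\[
\|\gamma v\|^2=\int\chi|\nabla v|^2+\RE\int\overline v\,\nabla\chi\cdot\nabla v
+\int(\lambda\chi-a\partial_r\chi)|v|^2-\RE(f,\chi v).
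\]
By \eqref{poinc}, $\int_{N_\ell}|v|^2\le C\ell^2D$ for $\ell\ge1$. On the disjoint sets
$Z_j=N_{2^{j+1}}\setminus N_{2^j}$ we have $|\nabla\chi|\le2^{-j}/m$. So the second term
is at most
\[
\frac Cm\,D^{1/2}\sum_{j=1}^m\|\nabla v\|_{L^2(Z_j)}\le Cm^{-1/2}D.
\]
Fix $m$ so that this is at most $D/20$. Then $\|\chi v\|_1^2$ and $\int_{\supp\chi}|v|^2$
are bounded by $CD$. As $d$ is homogeneous of degree one,
$|\partial_r\chi|\le\min\{1,2/r\}$. For small $\lambda_0$ and large $R$ we conclude that
\[
\|\gamma v\|^2\le\|\nabla v\|^2+\tfrac15D+C\|f\|^2_{-1}+Ca\|v\|^2_{L^2(B_R)},
\]
and the assertion follows by rearranging.
\end{proof}

\section{Scattering states of $H_\mu$}

We now prove completeness for an arbitrary conical measure. Define the seminorms
\[
p_\pm(u)=\lim_{L\to\infty}\limsup_{T\to\infty}
\Big(\frac1T\int_0^T\big\|1_{\{d>L\}}e^{\mp\rmi tH}u\big\|^2\rmd t\Big)^{1/2}\le\|u\|
\]
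and the closed subspaces of \emph{surface states} $\cH^{\rm surf}_\pm=\{u\colon p_\pm(u)=0\}$.
They contain the span $\cH_{\rm pp}$ of the eigenfunctions.

\begin{thm}\label{thm:ac}
Let $\mu$ be a conical measure on $\dR^n$, $n\ge2$. Then the wave operators
$W_\pm=\slim_{t\to\pm\infty}e^{\rmi tH}e^{\rmi t\Delta}$ exist, and
\[
L^2(\dR^n)=\ran W_\pm\oplus\cH^{\rm surf}_\pm.
\]
\end{thm}

\begin{proof}
By complex conjugation it suffices to treat $t\to+\infty$.

\smallskip\noindent\emph{Step 1.} We prove existence and orthogonality. Consider the unitary
operators
\[
(M_t\varphi)(x)=t^{-n/2}e^{\rmi|x|^2/4t}\varphi(x/t),\qquad t>0.
\]
Recall that $e^{\rmi t\Delta}u-M_t\varphi\to0$ for
$\varphi(y)=(2\rmi)^{-n/2}\widehat u(y/2)$. If $\varphi\in C_0^\infty(\dR^n\setminus\Sigma)$,
then $M_t\varphi\in\dom H$ and $(-\rmi\partial_t+H)M_t\varphi=-t^{-2}M_t\Delta\varphi$. Such
$\varphi$ are dense. Hence the isometry $\Omega=\slim e^{\rmi tH}M_t$ exists, so does $W_+$,
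and they have the same range. For these $\varphi$ and any $L$, the function $M_t\varphi$ is
eventually supported in $\{d>L\}$. Thus $|(u,\Omega\varphi)|\le p_+(u)\|\varphi\|$, and
$\ran\Omega\perp\cH_+^{\rm surf}$. It remains to find, for a dense set of $u$, a function
$\varphi_\infty$ with $p_+(u-\Omega\varphi_\infty)=0$.

\smallskip\noindent\emph{Step 2.} We pass to the time $s=-1/t$. Let $f(s)=\zeta(s)f_0$ with
$\zeta\in C_0^\infty(-2,-1)$ and $f_0\in L^2(\dR^n)$. Suppose that
$\psi\in C^1((-\infty,0);H^1)$ satisfies
\begin{equation}\label{psieq}
(-\rmi\partial_s-\Delta+s^{-1}\gamma^*\gamma)\psi=f,\qquad \psi(s)=0\quad\text{for }s<-2.
\end{equation}
By the homogeneity of $\mu$, the function $u(t)=M_t\psi(-1/t)$ solves
\[
(-\rmi\partial_t+H)u=t^{-2}M_tf(-1/t)
\]
when tested with compactly supported elements of $\dom H$. These form a core, because
$H(\chi v)=\chi Hv-2\nabla\chi\cdot\nabla v-v\Delta\chi$ for $\chi\in C_0^\infty(\dR^n)$.
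Duhamel's formula therefore applies, and for $t\ge1$
\begin{equation}\label{uf}
M_t\psi(-1/t)=e^{-\rmi tH}u_f,\qquad
u_f=\rmi\int\zeta(s)e^{-\rmi H/s}M_{-1/s}f_0\,\rmd s.
\end{equation}
Letting $\zeta$ approach a point mass, we see that the vectors $u_f$ are dense.

\smallskip\noindent\emph{Step 3.} We solve \eqref{psieq}. For $\IM\tau\ge1/2$ put
$R(\tau)=(-\Delta-\tau)^{-1}$ and
\[
S(\tau)=\gamma R(\tau)\gamma^*,\qquad \widetilde f(\tau)=\int e^{\rmi\tau s}f(s)\,\rmd s,
\qquad g(\tau)=\gamma R(\tau)\widetilde f(\tau).
\]
The norm of $R(\tau)\colon H^{-1}\to H^1$ is $O(|\tau|)$. The functions $\widetilde f$ and
$g$, and all their derivatives, are $O(|\tau|^{-k}e^{2\IM\tau})$ for every $k$. Consider the
equation
\begin{equation}\label{ode}
\rmi\Phi'(\tau)=S(\tau)\Phi(\tau)+g(\tau)\qquad\text{in }L^2(\mu).
\end{equation}
Its coefficient is a holomorphic family of bounded operators. Let $U(\tau,\tau')$ be the
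propagator of the homogeneous equation. Along horizontal lines its solutions satisfy
\[
\frac{\partial\|\Phi\|^2}{\partial\RE\tau}=2\IM(S\Phi,\Phi)
=2\IM\tau\,\|R\gamma^*\Phi\|^2\ge0.
\]
Hence $\|U(\tau,\tau+\xi)\|\le1$ for $\xi\ge0$, and
\[
\Phi(\tau)=\rmi\int_0^\infty U(\tau,\tau+\xi)g(\tau+\xi)\,\rmd\xi
\]
is a holomorphic solution of \eqref{ode} with $\|\Phi(\tau)\|\le Ce^{2\IM\tau}$. Set
\[
V=R\gamma^*\Phi,\qquad\Psi=R\widetilde f+V,\qquad\text{so that}\quad\gamma\Psi=\rmi\Phi'.
\]
Define the $H^1$-valued distribution
\[
\psi(s)=\frac1{2\pi}\int_{\IM\tau=1}e^{-\rmi\tau s}\Psi(\tau)\,\rmd\tau,
\]
and define $\phi$ from $\Phi$ in the same way. Since $\|\Psi\|_1\le C|\tau|e^{2\IM\tau}$,
the Paley--Wiener theorem shows that $\psi=0$ for $s<-2$. Moreover,
\[
(-\rmi\partial_s-\Delta)\psi=f+\gamma^*\phi,\qquad\gamma\psi=-s\phi,
\]
which gives \eqref{psieq} for $s<0$.

We check the regularity of $\psi$. From now on $\IM\tau=1$. As $\RE\tau\to+\infty$, the
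functions $\Phi$ and $\Psi$ decay rapidly together with all derivatives. As
$\lambda=-\RE\tau\to+\infty$, the bound
$\|\gamma(-\Delta+\lambda)^{-1/2}\|\le C\lambda^{-1/4}$ from \eqref{trace} gives
\begin{equation}\label{bounds}
\|S^{(k)}\|\le C_k\lambda^{-1/2-k},\quad
\|R^{(k)}\gamma^*\|_{L^2(\mu)\to H^1}\le C_k\lambda^{-1/4-k},\quad
\|V\|\le C\lambda^{-3/4}.
\end{equation}
Differentiating \eqref{ode} repeatedly we obtain
$\|\Phi^{(k)}\|+\|\Psi^{(k)}\|_1\le C_k\lambda^{-k/2}$. So $s^k\psi$ has any prescribed
number of continuous derivatives in $H^1$ when $k$ is large. Thus $\psi$ is smooth for $s<0$,
and \eqref{uf} holds.

\smallskip\noindent\emph{Step 4.} We estimate the dyadic parts of $\psi$. Choose a smooth
partition of unity $\sum_{j\ge0}\chi_j(\RE\tau)=1$ with $\supp\chi_0\subset[-4,\infty)$ and
\[
\supp\chi_j\subset[-4\Lambda^2,-\Lambda^2/4],\qquad|\chi_j'|\le C\Lambda^{-2},
\qquad\Lambda=2^j,\quad j\ge1.
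\]
Let $\psi_0$ be the inverse transform of $R\widetilde f+\chi_0V$, and let $\psi_j$, $j\ge1$,
be that of $\chi_jV$. Each $\psi_j$ belongs to $C(\dR;L^2)$. By \eqref{bounds} and
Plancherel's theorem, $\psi=\sum_j\psi_j$ in $L^2_{\rm loc}(\dR;L^2)$. For $0<h\le1/2$ write
\[
\|\psi\|_{(h)}^2=\frac1h\int_{-2h}^{-h}\|\psi(s)\|^2\rmd s.
\]
We claim that for $j\ge1$
\begin{align}
\|1_{\{d>Lh\}}\psi_j\|_{(h)}&\le CL^{-1}(\Lambda h)^{-3/2},\label{high}\\
\|\psi_j\|_{(h)}&\le C\big(\Lambda^{-\eta}+(\Lambda h)^\eta\big)
\qquad\text{if }\Lambda h\le1.\label{low}
\end{align}

To prove \eqref{high}, test $(-\Delta-\tau)V=\gamma^*\Phi$ with $w^2V$, where
$w=\min\{d,k\}$. Since $w$ vanishes on $\Sigma$, we get $-\RE\tau\,\|wV\|^2\le\|V\|^2$.
Letting $k\to\infty$ gives $\|d\cdot V\|\le C\Lambda^{-5/2}$ on $\supp\chi_j$. By
Plancherel's theorem $\int_{-1}^0\|d\cdot\psi_j\|^2\rmd s\le C\Lambda^{-3}$, and
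\eqref{high} follows.

To prove \eqref{low}, let $b=\min\{1/h,\Lambda^2\}\ge\Lambda$. Since
$\gamma V=\rmi\Phi'-g$, we have
\[
(-\Delta+b\gamma^*\gamma-\tau)V=\gamma^*(\Phi+\rmi b\Phi'-bg).
\]
Thus $\chi_jV=K(\Phi+\rmi b\Phi'-bg)$ with $K=\chi_jR_b\gamma^*$. An integration by parts
yields
\begin{equation}\label{parts}
2\pi\psi_j(s)=(1-bs)\int e^{-\rmi\tau s}K\Phi\,\rmd\tau
-b\int e^{-\rmi\tau s}(\rmi K'\Phi+Kg)\,\rmd\tau.
\end{equation}
By Lemma~\ref{lem:rep} and $R_b'=R_b^2$,
\[
\|K\|+\Lambda^2\|K'\|\le Cq,\qquad q=b^{-1/2}\Lambda^{-1}(\Lambda/b)^\eta.
\]
For $s\in[-2h,-h]$ we have $|1-bs|\le3$, and the last term in \eqref{parts} has norm at most
$Cbq$. If $b=\Lambda^2$, both terms are pointwise bounded by $C\Lambda^2q=C\Lambda^{-\eta}$.
If $b=1/h\le\Lambda^2$, then $bq\le(\Lambda h)^\eta$, and by Plancherel's theorem the
$(h)$-norm of the first term is at most $Ch^{-1/2}\Lambda q=C(\Lambda h)^\eta$. This proves
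\eqref{low}.

\smallskip\noindent\emph{Step 5.} We sum the parts. Put $\varphi_k=\sum_{j\le k}\psi_j(0)$
and let $L\ge1$. For $j\le k$ we use the continuity of $\psi_j$ at $s=0$. For $j>k$ we use
\eqref{low} if $\Lambda h\le L^{-1/2}$, and \eqref{high} otherwise. This gives
\[
\limsup_{h\to0}\|1_{\{d>Lh\}}(\psi-\varphi_k)\|_{(h)}\le C\big(2^{-k\eta}+L^{-\eta/2}\big).
\]
Since $1_{\{d>Lh\}}\to1$ strongly as $h\to0$, the triangle inequality and the limit
$L\to\infty$ show that $\{\varphi_k\}$ is a Cauchy sequence. Its limit satisfies
\[
\limsup_{h\to0}\|1_{\{d>Lh\}}(\psi-\varphi_\infty)\|_{(h)}\le CL^{-\eta/2}.
\]
With $T=1/h$ and \eqref{uf} this implies
\[
\limsup_{T\to\infty}\frac1T\int_{T/2}^T
\big\|1_{\{d>L\}}\big(e^{-\rmi tH}u_f-M_t\varphi_\infty\big)\big\|^2\rmd t\le CL^{-\eta}.
\]
Summation over dyadic time intervals gives $p_+(u_f-\Omega\varphi_\infty)=0$.
\end{proof}

\section{Absolutely continuous spectrum of $H_\mu$}

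In this section we exclude singular spectrum above the highest negative threshold. We begin
with a recursive definition, similar to that of corner cones in \cite{D88}. The zero
measure on $\dR^0$ is piecewise $C^1$. For $n\ge1$, a measure $\mu$ on $\dR^n$ that is zero
or conical is \emph{piecewise $C^1$} if for each $x_0\ne0$ there are
\begin{itemize}
\item a piecewise $C^1$ measure $\mu'$ on $\dR^{n-1}$, the \emph{transversal measure} at
$x_0$, and
\item a $C^1$ diffeomorphism $\Theta$ from a neighbourhood of $x_0$ to a neighbourhood of $0$
in $\dR^{n-1}\times\dR$, with $\Theta(x_0)=0$ and $D\Theta(x_0)$ orthogonal,
\end{itemize}
such that $\Theta_*\mu=\vartheta\cdot(\mu'\otimes\rmd t)$, where $\vartheta(y)\to1$ as $y\to0$.

Iterating, we reach measures $a\delta_0$ on $\dR$. Let $\alpha_*$ be the infimum of the
positive numbers $a$ obtained in this way. The measure $\alpha\sigma|_\Sigma$ is piecewise
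$C^1$, with $\alpha_*=\alpha$, if $\Sigma$ is the cone over a closed $C^1$ hypersurface of the
sphere, or a finite union of $(n-1)$-dimensional polyhedral cones, or the cone in $\dR^3$ over
finitely many $C^1$ arcs that meet only at endpoints and without cusps.

In dimension zero let $H=0$ on $\dC$ and $\cS=\{0\}$. For $n\ge1$ let the set of
\emph{thresholds} $\cT=\cT(\mu)$ be the closure of the union of the sets $\cS(\mu')$ over all
transversal measures, and let $\cS=\cS(\mu)=\cT\cup\sigma_{\rm p}(H_\mu)$. For $X\subset\dR$ put
\[
D_X(E)=\inf\{E-\tau\colon\tau\in X,\ \tau\le E\}\in[0,\infty].
\]

Let $(U_su)(x)=e^{ns/2}u(e^sx)$ and $U_s=e^{\rmi sA}$. For any conical measure
\begin{equation}\label{scale}
\fra(U_su,U_sv)=e^{2s}(\nabla u,\nabla v)-e^s(\gamma u,\gamma v).
\end{equation}
Hence $H$ is of class $C^\infty(A)$, and $\rmi[H,A]$ is the form
\[
\frc[u]=2\|\nabla u\|^2-\|\gamma u\|^2=\fra[u]+\|\nabla u\|^2.
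\]
It also follows from \eqref{scale} that for every $v\in H^1$
\begin{equation}\label{dq}
\RE\fra\Big(v,\frac{U_s-U_{-s}}{s}\,v\Big)\to\frc[v],\qquad s\to0.
\end{equation}
If $Hu=Eu$, the left-hand side vanishes for $v=u$. This gives the virial identity
\begin{equation}\label{virial}
\frc[u]=0,\qquad\|\nabla u\|^2=-E\|u\|^2.
\end{equation}
In particular, all eigenvalues are negative for $n\ge1$.

We use Mourre's theorem in the following form \cite[Chapter~7]{ABG96}. Suppose that on the
spectral subspace of a bounded open interval $I$ the form $\frc$ is bounded below by a
positive constant, up to a compact operator. Then $H$ has no singular continuous spectrum and
at most finitely many eigenvalues in $I$. Moreover, $\langle A\rangle^{-1}$ is $H$-smooth on
each compact subinterval that contains no eigenvalue.

\begin{lem}\label{lem:mourre}
Let $\mu$ be piecewise $C^1$ and $E\in\dR$. For $\theta<2D_\cT(E)-E$ there are $C,R$ with
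\begin{equation}\label{Pinf}
\|\nabla u\|^2\ge\theta\|u\|^2-C\|(H-E)u\|^2_{-1}-C\|u\|^2_{L^2(B_R)},\qquad u\in H^1.
\end{equation}
For $\theta<2D_\cS(E)-E$ there is $C$ with
\begin{equation}\label{P}
\|\nabla u\|^2\ge\theta\|u\|^2-C\|(H-E)u\|^2_{-1},\qquad u\in H^1.
\end{equation}
\end{lem}

\begin{proof}
In dimension zero \eqref{P} is trivial. We assume it in dimension $n-1$ and fix
$\theta<\theta_1<\theta_2<2D_\cT(E)-E$.

\smallskip\noindent\emph{Step 1.} Let $\mu'$ be a transversal measure and $\cS'=\cS(\mu')$.
We show that the operator with measure $\mu'\otimes\rmd t$ satisfies \eqref{P} with $\theta_2$.
After a Fourier transformation in $t$ its fibres are $H_{\mu'}+k^2$. For $k^2\ge\theta_2$ there
is nothing to prove. For the other $k$ we have
\[
2D_{\cS'}(E-k^2)-(E-k^2)\ge2D_{\cS'}(E)-E-k^2>\theta_2-k^2.
\]
So \eqref{P} holds for $H_{\mu'}$ at the energy $E-k^2$, with some number larger than
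$\theta_2-k^2$ in place of $\theta$. This margin makes the constant locally uniform in $k$, and
hence uniform on the compact set $\{k^2\le\theta_2\}$. Integration over $k$ gives the claim.

\smallskip\noindent\emph{Step 2.} Let $|x_0|=1$, and let $u$ be supported in
$B(Rx_0,R\delta)$ with $R\ge1$. We transport $u$ by the map $x\mapsto R\Theta(x/R)$. Test
functions are first multiplied by a fixed cut-off in the chart, dilated by $R$. By homogeneity,
the scalar product and the two terms of $\fra$ change by relative errors that tend to zero
with $\delta$, uniformly in $R$. Step~1 and \eqref{ims} therefore give \eqref{P} with $\theta_1$
for these $u$, if $\delta$ is small. By compactness of the sphere, one $\delta$ and one $C$ work
for all balls $B(x,\delta|x|)$ with $|x|\ge1$.

Choose a partition $\sum_{k\ge0}j_k^2=1$ with bounded overlap and $|\nabla j_k|\le C/R$, where
$\supp j_0\subset B_R$ and every other $j_k$ is supported in such a ball. We have
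\[
\fra(j_ku,v_k)=\fra(u,j_kv_k)+\int\nabla j_k\cdot(u\nabla\overline{v_k}-\overline{v_k}\nabla u),
\qquad\Big\|\sum_kj_kv_k\Big\|_1^2\le C\sum_k\|v_k\|_1^2.
\]
By duality it follows that
\[
\sum_k\|(H-E)j_ku\|_{-1}^2\le C\|(H-E)u\|_{-1}^2+CR^{-2}\|u\|_1^2.
\]
Also $\sum_k\|\nabla(j_ku)\|^2\le\|\nabla u\|^2+CR^{-2}\|u\|^2$. Summing the local estimates
and taking $R$ large gives \eqref{Pinf}.

\smallskip\noindent\emph{Step 3.} Let $\theta<\theta'<2D_\cS(E)-E$ and suppose that \eqref{P}
fails. Then there are normalized $u_k$ with $\|\nabla u_k\|^2<\theta$ and $(H-E)u_k\to0$ in
$H^{-1}$. We may assume that $u_k\rightharpoonup u$ in $H^1$, so that $Hu=Eu$. Applying
\eqref{virial} to $u$ and \eqref{Pinf} with $\theta'$ to $u_k-u$, we obtain
\[
\theta\ge-E\|u\|^2+\theta'(1-\|u\|^2).
\]
If $u\ne0$, then $D_\cS(E)=0$ and $-E>\theta'$. In either case $\theta\ge\theta'$, a
contradiction.
\end{proof}

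The next lemma is the key to the absence of embedded eigenvalues. It is false for $n=1$.

\begin{lem}\label{lem:decay}
Let $n\ge2$, let $\mu$ be piecewise $C^1$, and let $Hu=-\kappa^2u$ with $u\ne0$ and $\kappa>0$.
Put $a_0=\sup\{a\ge0\colon e^{ar}u\in L^2\}$. Then $a_0<\kappa$ and $a_0^2-\kappa^2\in\cT$.
\end{lem}

\begin{proof}
We may assume that $u$ is real. By \eqref{ims} with truncated weights, $e^{ar}u\in H^1$ for
$a<a_0$.

\smallskip\noindent\emph{Step 1.} We derive weighted identities. Let
\[
F(r)=ar+\frac{\beta r}{1+r/k},\qquad v=e^Fu,
\]
where $a=0$ or $0<a<a_0$, and where $\beta\ge0$, $a+\beta>0$ and $k\ge1$. Then
$\int(1+rF')(v^2+|\nabla v|^2)<\infty$ and
\begin{equation}\label{Fb}
r|F''|\le2\min\{\beta,F'\},\qquad|F''|+r|F'''|\le8\beta/k.
\end{equation}
The eigenvalue equation becomes
\begin{equation}\label{veq}
(H+\kappa^2-F'^2)v=-(2F'\mathsf B+F'')v.
\end{equation}
Testing with $v$ and using \eqref{skew} gives
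\begin{equation}\label{id1}
\fra[v]=\int(F'^2-\kappa^2)v^2.
\end{equation}
Next we test with $s^{-1}(U_s-U_{-s})v$. By \eqref{Fb} the group $U_s$ is strongly continuous
in $L^2(F'r^{-1}\rmd x)$, so these functions tend to $2r\mathsf Bv+v$ in that space. The
right-hand side of \eqref{veq} lies in the dual space. With \eqref{dq} we get
\[
\frc[v]+\int r(F'^2)'v^2=-\int(2F'\mathsf Bv+F''v)(2r\mathsf Bv+v).
\]
By \eqref{skew} this is
\begin{equation}\label{id2}
\frc[v]+4\int rF'|\mathsf Bv|^2=\int(F''+rF'''-2rF'F'')v^2.
\end{equation}

\smallskip\noindent\emph{Step 2.} We show that $a_0<\kappa$. Suppose not, and take $F=ar$ with
$a=\kappa-\eps$ and small $\eps>0$. Put
\[
T=\|\nabla v\|^2,\qquad Y=\int r|\mathsf Bv|^2,\qquad G(\eps)=\eps\|v\|^2.
\]
The identities \eqref{id1} and \eqref{id2} give
\begin{equation}\label{two}
\|\gamma v\|^2=2T+4aY,\qquad T+4aY=(2a+\eps)G.
\end{equation}
By \eqref{veq}, $(H+\kappa^2-a^2+2a\mathsf B)v=0$. For small $\eps$, Lemma~\ref{lem:thr}
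therefore gives $\|\gamma v\|^2\le\frac32T+C$. By \eqref{two}, the quantities $T$, $Y$ and $G$
remain bounded as $\eps\to0$.

On the other hand, expanding $\int r|\mathsf Bv+\eps v|^2\ge0$ with the help of \eqref{skew}
gives
\[
Y\ge\eps\|v\|^2-\eps^2\int rv^2=\tfrac12(G+\eps G').
\]
Together with \eqref{two} this yields $2a\eps G'\le\eps G-T$. The function $e^{\kappa r}u$ is
not constant, because for $n\ge2$ the function $e^{-\kappa r}$ does not solve
$\Delta u=\kappa^2u$ on any open set. By Fatou's lemma $\liminf_{\eps\to0}T>0$. Hence
$G'\le-c/\eps$ for small $\eps$, with $c>0$, and $G\to\infty$ as $\eps\to0$. This is a
contradiction.

\smallskip\noindent\emph{Step 3.} Suppose that $E_0=a_0^2-\kappa^2\notin\cT$. Then \eqref{Pinf}
holds at $E_0$ with some $\theta>-E_0$. Let $0<\beta\le1$. Take $a=0$ if $a_0=0$, and otherwise
take a positive $a\in(a_0-\beta,a_0)$. Then $|F'-a_0|\le\beta$, and $\|e^Fu\|\to\infty$ as
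$k\to\infty$. The functions $v_k=e^Fu/\|e^Fu\|$ tend to zero in $H^1_{\rm loc}$, and they are
bounded in $H^1$ by \eqref{id1}. From \eqref{id2} and \eqref{Fb} we get
\begin{equation}\label{upper}
\frc[v_k]+4\int rF'|\mathsf Bv_k|^2\le C\beta,
\end{equation}
with $C$ independent of $\beta$ and $k$. In particular the integral is bounded, so
$\int_{r>R}|F'\mathsf Bv_k|^2\le C/R$ for every $R$. Hence the right-hand side of \eqref{veq}
tends to zero in $H^{-1}$, and $\limsup\|(H-E_0)v_k\|_{-1}\le C\beta$. Now \eqref{Pinf} and
\eqref{id1} give $\liminf\frc[v_k]\ge\theta+E_0-C\beta$. For small $\beta$ this contradicts
\eqref{upper}.
\end{proof}

\begin{thm}\label{thm:spec}
Let $\mu$ be a conical measure on $\dR^n$, $n\ge2$.
\begin{itemize}
\item[(i)] The spectrum of $H_\mu$ in $(-\lambda_0,+\infty)$ is purely absolutely continuous,
where $\lambda_0>0$ is the constant in Lemma~\ref{lem:thr}.
\item[(ii)] If $\mu$ is piecewise $C^1$, then the spectrum in $(-\alpha_*^2/4,+\infty)$ is
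purely absolutely continuous.
\item[(iii)] If, in addition, only finitely many iterated transversal measures occur up to
orthogonal maps, then $H_\mu$ has no singular continuous spectrum.
\end{itemize}
\end{thm}

\begin{proof}
(i) Since $\frc\ge\fra$, a strict Mourre estimate holds at positive energies. Let
$0<\lambda<\lambda_0$, and let $u$ be a unit vector in the spectral subspace of
$(-\lambda-\eps,-\lambda+\eps)$. Lemma~\ref{lem:thr} with $a=0$ gives
\[
\|\nabla u\|^2+\lambda-\eps\le\|\gamma u\|^2\le\tfrac32\|\nabla u\|^2+C\eps^2.
\]
Hence $\frc[u]\ge\lambda-O(\eps)$, and a strict Mourre estimate holds at $-\lambda$ as well.
Mourre's theorem excludes singular continuous spectrum. By \eqref{virial} there are no
eigenvalues in $(-\lambda_0,+\infty)$.

(ii) We claim that $\cS(\mu)\subset(-\infty,-\alpha_*^2/4]\cup\{0\}$. For $\mu=a\delta_0$ on
$\dR$ we have $\cS=\{-a^2/4,0\}$. If the claim holds in dimension $n-1$, then $\cT(\mu)$ lies in
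the stated set. By Lemma~\ref{lem:decay}, every eigenvalue lies at or below a negative
threshold, so the claim holds in dimension $n$. At each $E\notin\cT$, inequality \eqref{Pinf}
holds with some $\theta>-E$. Since $\frc[u]=\fra[u]+\|\nabla u\|^2$, this is a Mourre estimate.
So there is no singular continuous spectrum outside $\cT$.

(iii) By the same Mourre estimate, eigenvalues accumulate only in $\cT$. By induction $\cT$ and
$\cS$ are closed and countable, and the assertion follows.
\end{proof}

For $\mu=\alpha\sigma|_\Sigma$, scaling allows us to replace $\lambda_0$ in (i) by
$c(\Sigma)\alpha^2$. Part (iii) covers the three classes of examples listed above. The theorem
also applies to $N\ge3$ particles on a line with arbitrary masses and attractive contact
interactions, after removal of the centre of mass. Such a system has no eigenvalue above its
highest two-body binding threshold.

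\section{Guided waves on smooth cones}

We now describe the surface states when $\mu=\alpha\sigma|_\Sigma$ and $\Sigma$ is the cone
over a smooth closed embedded hypersurface $\Gamma$ of the unit sphere. This includes the
circular cones of \cite{BEL14}. Here $\cT=\{-\alpha^2/4,0\}$. Below $-\alpha^2/4$, inequality
\eqref{Pinf} holds with every $\theta$, so the spectrum there is discrete.

Let $\nu$ be a unit normal of $\Sigma\setminus\{0\}$. In a conical neighbourhood of $\Sigma$
write
\[
x=\rho\omega+z\nu(\omega),\qquad\rho>0,\quad\omega\in\Gamma,\quad|z|<\eps_0\rho.
\]
The Euclidean metric is $\rmd\rho^2+\rmd z^2+\rho^2\mathsf g_{z/\rho}$, where $\mathsf g_\theta$
is a smooth family of metrics on $\Gamma$. The volume element is $\mathsf j\,\rmd z\,\rmd\sigma$,
where $\mathsf j=\mathsf j(z/\rho,\omega)$ equals one on $\Sigma$. Fix a small $\eps_1>0$ and put
$\chi=\chi_1(\rho)\chi_2(z/\rho)$. Here $\chi_1$ is smooth, vanishes for $\rho\le1$ and equals one
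for $\rho\ge2$, while $\chi_2\in C_0^\infty(-\eps_1,\eps_1)$ equals one near zero. For
$\xi\in L^2(\dR)$ define $J_\xi\colon L^2(\Sigma)\to L^2(\dR^n)$ by
\[
(J_\xi g)(x)=\chi\,\mathsf j^{-1/2}\,\xi(z)\,g(\rho\omega).
\]
The operator $h=-\partial_z^2-\alpha\delta_0$ in $L^2(\dR)$ has the single eigenvalue
$-\alpha^2/4$, with eigenfunction $\xi_0=\sqrt{\alpha/2}\,e^{-\alpha|z|/2}$. Let $-\Delta_\Sigma$
be the Friedrichs Laplacian on $\Sigma\setminus\{0\}$, and put $J=J_{\xi_0}$ and
$H_\Sigma=-\Delta_\Sigma-\alpha^2/4$.

\begin{thm}\label{thm:smooth}
The limits $W^\Sigma_\pm=\slim_{t\to\pm\infty}e^{\rmi tH}Je^{-\rmi tH_\Sigma}$ exist and are
isometric, and
\[
L^2(\dR^n)=\cH_{\rm pp}\oplus\ran W_\pm\oplus\ran W_\pm^\Sigma.
\]
In particular, the continuous part of $-\Delta_{\alpha,\Sigma}$ is unitarily equivalent to
$(-\Delta)\oplus H_\Sigma$.
\end{thm}

\begin{proof}
Let $I\subset(-\alpha^2/4,+\infty)\setminus\{0\}$ be a compact interval.

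\smallskip\noindent\emph{Step 1.} We show that the operators
\begin{equation}\label{smoothops}
\jx^{-1},\qquad\jx^{-1}\nabla,\qquad
1_{\{\rho>1,\,|z|<\eps_1\rho\}}\,\rho^{-3/2}\nabla_\omega
\end{equation}
are $H$-smooth on $I$. By Theorem~\ref{thm:spec} and its proof, $\langle A\rangle^{-1}$ is
$H$-smooth on $I$. The operators $\jx^{-1}A(H+\rmi)^{-1}$ and $[A,(H+\rmi)^{-1}]$ are bounded,
hence so is $\jx^{-1}(H+\rmi)^{-1}\langle A\rangle$. This settles the first operator. The second
follows from $\|\jx^{-1}\nabla u\|\le C\|\jx^{-1}Hu\|+C\|\jx^{-1}u\|$, a consequence of
\eqref{ims}.

For the third, note that the Hessian of $\rho$ is
$\frac12\partial_\rho(\rho^2\mathsf g_{z/\rho})\ge\frac12\rho\,\mathsf g_{z/\rho}$ if $\eps_0$ is
small. Let $0<\eps\ll\eps_0^2$, and let $P$ be a smooth convex function with
$P(\theta)=\max\{1,\theta\}$ for $|\theta-1|\ge\eps/2$. Put
\[
m(x)=rP\big((1+\eps)\rho/r\big)
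\]
in the conical neighbourhood and $m=r$ outside it. The function $(a,b)\mapsto aP(b/a)$ is convex
and non-decreasing in each variable. So $m$ is smooth away from the origin, is homogeneous of
degree one, and has a non-negative Hessian. We choose $\eps_1$ so that $m=(1+\eps)\rho$ for
$|z|<\eps_1\rho$.

Let $X$ be the product of $\nabla m$ with a smooth radial cut-off that vanishes near the origin
and equals one for $r\ge1$. This vector field is bounded and tangent to $\Sigma$. Put
$\mathcal A=X\cdot\nabla+\frac12\Div X$. The argument that gave \eqref{dq}, applied to the flow of
$X$, shows for $u\in\dom H$ that
\[
\begin{split}
2\RE(Hu,\mathcal Au)={}&\RE\int\big(2DX(\nabla u,\nabla\overline u)
+\overline u\,\nabla\Div X\cdot\nabla u\big)\\
&-\alpha\int_\Sigma DX(\nu,\nu)|u|^2\rmd\sigma.
\end{split}
\]
On $\Sigma\cap\{r\ge1\}$ we have $DX(\nu,\nu)=0$. So the right-hand side is at least
\[
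c\int_{\{\rho>1,\,|z|<\eps_1\rho\}}\rho^{-3}|\nabla_\omega u|^2-C\|\jx^{-1}u\|_1^2.
\]
Along a solution $u(t)$ with energy in $I$, the left-hand side is the time derivative of
$-\rmi(\mathcal Au,u)$, which is bounded by $C\|u\|^2$. Integration in time proves the claim.

The same argument applies on $\Sigma$, with $m=\rho$ and the exact commutator
$\rmi[-\Delta_\Sigma,A]=-2\Delta_\Sigma$. Thus $H_\Sigma$ is purely absolutely continuous, and the
analogues of \eqref{smoothops} are $H_\Sigma$-smooth on $I$.

\smallskip\noindent\emph{Step 2.} We compare the forms. After the substitution
$\widetilde u=\mathsf j^{1/2}u$, the Dirichlet integral of a function supported in the conical
neighbourhood and away from the origin becomes
\[
\int\Big(|\partial_\rho\widetilde u|^2+|\partial_z\widetilde u|^2
+\rho^{-2}|\rmd_\omega\widetilde u|^2_{\mathsf g_{z/\rho}}+Q|\widetilde u|^2\Big)
\rmd z\,\rmd\sigma,\qquad Q=O(\rho^{-2}).
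\]
Here $\mathsf g_{z/\rho}-\mathsf g_0=O(|z|/\rho)$. Let $\xi=\xi_0$, or let $\xi\in\dom h$ have
compact support. Then all terms containing derivatives of $\chi$ are exponentially small in
$\rho$. Hence the remainder
\[
\mathfrak r_\xi(u,g)=\fra(u,J_\xi g)-(\nabla_\Sigma J_\xi^*u,\nabla_\Sigma g)-(u,J_{h\xi}g)
\]
satisfies
\begin{equation}\label{rem}
|\mathfrak r_\xi(u,g)|\le C\int_{\rho>1}\Big(\frac{\|\nabla_\omega u\|_z|\nabla_\omega g|}{\rho^3}
+\frac{(\|u\|_z+\|\nabla u\|_z)(|g|+|\nabla_\Sigma g|)}{\rho^2}\Big)\rmd\sigma,
\end{equation}
where $\|\cdot\|_z$ is the $L^2$ norm over the segment $|z|<\eps_1\rho$.

For $\xi=\xi_0$ this gives a factorization $HJ-JH_\Sigma=G^*G_0$ in the sense of forms, where $G$
and $G_0$ are bounded on the form domains and are smooth on $I$ for $H$ and $H_\Sigma$,
respectively. By the local version of Kato's theorem \cite[\S4.5]{Y92}, both
$e^{\rmi tH}Je^{-\rmi tH_\Sigma}$ and $e^{\rmi tH_\Sigma}J^*e^{-\rmi tH}$ converge strongly on the
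spectral subspaces of $I$. As $I$ is arbitrary, $W^\Sigma_\pm$ exist. They are isometric because
$J^*J$ is multiplication by a function that tends to one at infinity. Their ranges are orthogonal
to $\cH_{\rm pp}$, and they lie in $\cH_\pm^{\rm surf}$ because $\|1_{\{d>L\}}J\|\to0$ as
$L\to\infty$.

\smallskip\noindent\emph{Step 3.} By Theorem~\ref{thm:ac}, the orthogonal complement of
$\cH_{\rm pp}\oplus\ran W_+\oplus\ran W_+^\Sigma$ is a reducing subspace contained in
$\cH_+^{\rm surf}$. It suffices to show that each of its elements $u$ with energy in $I$ vanishes.
Put $u(t)=e^{-\rmi tH}u$. The strong limit of $e^{\rmi tH_\Sigma}J^*u(t)$ equals
$(W_+^\Sigma)^*u=0$, so $J^*u(t)\to0$.

By weak-$*$ compactness there are a sequence $T\to\infty$ and a trace class operator
$\varrho\ge0$ in $L^2(\dR)$ such that
\[
\frac1T\int_0^T\big((1\otimes K)\chi\widetilde u(t),\chi\widetilde u(t)\big)_{L^2(\Sigma\times\dR)}
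\rmd t\to\operatorname{tr}(\varrho K)
\]
for all compact $K$. In particular, the averages of $(J_\xi^*u(t),J_{\xi'}^*u(t))$ tend to
$(\varrho\xi',\xi)$. Let $\xi,\xi'\in\dom h$ have compact support. By \eqref{rem},
\[
\rmi\frac{\rmd}{\rmd t}(J_\xi^*u,J^*_{\xi'}u)
=(J_{h\xi}^*u,J_{\xi'}^*u)-(J_\xi^*u,J_{h\xi'}^*u)+O\big(\|\jx^{-1}u(t)\|_1\big).
\]
The error is square integrable in $t$ by Step~1. Averaging gives
$(\varrho\xi',h\xi)=(\varrho h\xi',\xi)$ on a core of $h$, so $\varrho$ commutes with $h$. The
eigenspaces of $\varrho$ for non-zero eigenvalues are then finite-dimensional and invariant under
$h$. Hence $\ran\varrho\subset\dC\xi_0$. Since $J^*u(t)\to0$, we get $\varrho=0$.

The operator $(1-\partial_z^2)^{-1/2}1_{\{|z|\le L\}}$ is compact in $L^2(\dR)$, and $u(t)$ is
bounded in $H^1$. Therefore the averages of $\|1_{\{|z|\le L\}}\chi\widetilde u(t)\|^2$ tend to
zero. By Step~1 the same is true for the mass in any bounded set, and hence for the mass in
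$\{d\le L\}$. Thus $\|u\|\le p_+(u)=0$. The case $t\to-\infty$ is analogous.
\end{proof}

\section{Singular essential spectrum for a Lipschitz cone}

Finally we show that Theorems~\ref{thm:spec}\,(iii) and~\ref{thm:smooth} describe a spectral
picture which changes for Lipschitz cones. Let $0\ne\beta\in C_0^\infty(1,2)$ be real, let
$\rho_j=2^{j^2}$, and put
\[
f(x_1,x_2)=\sum_{j\ge1}\frac{x_1}{\rho_j}\,\beta\Big(\frac{\rho_jx_2}{x_1}\Big)
\quad\text{for }x_1>0,\qquad f=0\quad\text{for }x_1\le0.
\]
The summands have disjoint supports. Hence the graph $\Sigma\subset\dR^3$ of $f$ is a cone with
Lipschitz constant at most $C\|\beta\|_{C^1}$.

\begin{thm}\label{thm:example}
For this cone and every $\alpha>0$ there is $E_1<-\alpha^2/4$ such that
$[E_1,+\infty)\subset\sigma_{\rm ess}(-\Delta_{\alpha,\Sigma})$, while there is no absolutely
continuous spectrum below $-\alpha^2/4$.
\end{thm}

\begin{proof}
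We use the following observation. If the area measures of uniformly Lipschitz graphs converge
vaguely, then the corresponding forms converge in norm on $H_0^1$ of every ball. Indeed, the
surface terms are uniformly bounded on $H^{3/4}$, into which this space embeds compactly.

\smallskip\noindent\emph{Step 1.} As $j\to\infty$, the functions $f(\rho_j+x_1,x_2)$ tend to
$\beta(x_2)$ locally uniformly, and their gradients converge boundedly almost everywhere. The
operator for the limiting cylinder has spectrum $[E_1,+\infty)$, where $E_1$ is the bottom of the
spectrum for the planar curve $x_3=\beta(x_2)$. A smooth non-trivial local deformation of a line
has an eigenvalue below $-\alpha^2/4$ \cite{EI01}, so $E_1<-\alpha^2/4$. By translating compactly
supported approximate eigenfunctions we get $[E_1,+\infty)\subset\sigma_{\rm ess}(H)$.

\smallskip\noindent\emph{Step 2.} Let $R_j=(\rho_j\rho_{j+1})^{1/2}$, and consider the part of
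$\Sigma$ in the shell $R_j<|x|<3R_j$. There the first $j$ summands of $f$ have second derivatives
$O(\rho_j/R_j)=o(1)$. The other summands are $o(1)$ and are supported in a strip of width
$O(R_j/\rho_{j+1})=o(1)$. Hence every sequence of translates of $\Sigma$ by points of these shells
has a subsequence converging to a plane or to the empty set. The observation above and a
partition of unity at a large fixed scale give
\begin{equation}\label{barrier}
\fra[u]\ge\big(-\alpha^2/4-o(1)\big)\|u\|^2,\qquad j\to\infty,
\end{equation}
uniformly for $u$ supported in the shell.

\smallskip\noindent\emph{Step 3.} Let $H_j$ be the operator given by $\fra$ on $H_0^1(B_{3R_j})$.
By \eqref{trace} it has $O(R_j^3)$ negative eigenvalues. By the Borel--Cantelli lemma, almost
every $E<-\alpha^2/4$ has distance at least $R_j^{-4}$ from the spectrum of $H_j$ for all large
$j$. Fix such an $E$ and $\varphi\in C_0^\infty(\dR^3)$. Put $z_j=E+\rmi R_j^{-9}$ and
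$v_j=(H_j-z_j)^{-1}\varphi$. Then $\|v_j\|\le CR_j^4$, and
\[
\IM(v_j,\varphi)=R_j^{-9}\|v_j\|^2\to0.
\]
We apply \eqref{ims} and \eqref{barrier} with the weight
$w=\exp(c\min\{(|x|-R_j)_+,R_j\})-1$ and a small $c>0$. This shows that the $H^1$ norm of $v_j$ on
$\{|x|>2R_j\}$ is $O(R_j^4e^{-cR_j})$. Let $\chi_j\in C_0^\infty(B_{3R_j})$ equal one on $B_{2R_j}$
and have uniformly bounded derivatives. Then $(H-z_j)\chi_jv_j-\varphi$ is exponentially small in
$L^2$, and so
\[
\IM\big((H-z_j)^{-1}\varphi,\varphi\big)=\IM(v_j,\varphi)+o(1)\to0.
\]
Thus the spectral measure of $\varphi$ has zero density almost everywhere below $-\alpha^2/4$.
Since such $\varphi$ are dense, the theorem follows.
\end{proof}

\end{document}
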